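\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sched}{\ensuremath{1|\mathrm{prec}|\sum w_jC_j}}
\newcommand{\cmc}{\textsc{Chained Multicolored Clique}}
\newcommand{\mc}{\textsc{Multicolored Clique}}
\newcommand{\neqs}{\textsc{Narrow Equations}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Early}{\mathrm{Early}}
\newcommand{\Late}{\mathrm{Late}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\N}{\mathbb N}
\newcommand{\pbox}[4]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
#1\hfill\textbf{Parameter:} #3\\ \textbf{Input:} #2\\ \textbf{Question:} #4
\end{minipage}}\medskip}

\title{Total Completion Time, Width, Half-Graphs}
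\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \sched{} asks for an ordering of partially ordered jobs on one machine that minimizes the weighted sum of completion times.
A dynamic program known since the 1970s solves it in time $n^{k+O(1)}$, where $k$ is the width of the partial order.
We show that $k$ cannot be removed from the exponent unless $\mathrm{FPT}=\mathrm W[1]$.
The problem is XNLP-complete parameterized by the width, hence W[$t$]-hard for every $t$, already for unit processing times and weights in $\{0,1\}$.
So is the unweighted problem with processing times in $\{1,2\}$.
Moreover, an algorithm running in time $f(k)n^{o(k)}$ would yield one for $k$-\textsc{Clique}.

The reduction carries integer variables along paths of half-graphs, and makes the objective function sum the squared errors of linear equations in these variables.
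We complement it with a $(1+\varepsilon)$-approximation algorithm running in time $(1/\varepsilon)^{O(k)}$ times a polynomial.
Here too, an exponent $o(k)$ would carry over to $k$-\textsc{Clique}.
\end{abstract}

\section{Introduction}

Consider $n$ jobs to be run one at a time on a single machine.
Job $j$ has a processing time $p_j$ and a weight $w_j$, and a partial order $\prec$ tells which jobs have to finish before which others start.
A \emph{schedule} is a linear extension of $\prec$.
It gives each job a \emph{completion time} $C_j$, the total processing time of the jobs up to and including $j$.
Finding a schedule that minimizes $\sum_j w_jC_j$ is the problem \sched.

Without precedence constraints, it is optimal to sort the jobs by non-increasing ratio $w_j/p_j$, as Smith showed in 1956~\cite{Smith}.
The general problem was proved strongly NP-hard by Lawler~\cite{Lawler} and by Lenstra and Rinnooy Kan~\cite{LRK}.
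It is polynomial on series-parallel orders~\cite{Lawler} and on orders of dimension two~\cite{CS,AM}.
On interval orders it is NP-hard~\cite{AMMS} and has a polynomial-time approximation scheme~\cite{Sitters}.
In general it has a 2-approximation~\cite{HSSW}, which is optimal under a variant of the Unique Games Conjecture~\cite{BK}.

The classical exact method is dynamic programming over the ideals of the order~\cite{BS,Steiner}.
It takes time $n^{k+O(1)}$, where the \emph{width} $k$ is the largest number of pairwise incomparable jobs.
Sidney and Steiner~\cite{SS} combined it with modular decomposition, so that only the width of the indecomposable pieces appears in the exponent.
To the best of our knowledge, it has remained open whether the problem is fixed-parameter tractable (FPT) in the width, that is, solvable in time $f(k)n^{O(1)}$.

For the makespan objective, the analogous question has a long history, surveyed in~\cite{MvB}.
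Bodlaender and Fellows~\cite{BF} showed that scheduling unit jobs is W[2]-hard parameterized by the width and the number of machines.
Answering a question of Mnich and Wiese~\cite{MW}, van Bevern et al.~\cite{vB} proved W[2]-hardness on two machines with processing times in $\{1,2\}$.
Both results were strengthened to XNLP-completeness~\cite{BGNS,BM}, and Bodlaender and Mallem~\cite{BM} also obtained XNLP-completeness on a single machine with delays between jobs.
These problems are hard because machines or delays make it difficult to fit all the jobs before a deadline.
In \sched{} every linear extension is feasible, and any hardness has to come from the objective.

\medskip
\noindent\textbf{Our contribution: the width stays in the exponent.}
We prove that \sched{} is XNLP-complete parameterized by the width when numbers are given in unary (Theorem~\ref{thm:main}).
This holds even for unit processing times and weights in $\{0,1\}$, and for unit weights and processing times in $\{1,2\}$ (Theorem~\ref{thm:unit}).
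The problem is thus W[$t$]-hard for every $t$, even if the largest processing time and the largest weight are added to the parameter.
Under a conjecture of Pilipczuk and Wrochna~\cite{PW}, XNLP-hardness also rules out algorithms using time $n^{f(k)}$ and space $f(k)n^{O(1)}$; see~\cite{BGNS}.
Our reduction increases the parameter only linearly, so improving the exponent of the dynamic program to $o(k)$ would do the same for $k$-\textsc{Clique}.

We represent the value of a variable by a prefix of a chain, and pass it from chain to chain along a \emph{path of half-graphs}.
Each half-graph imposes an inequality, and comparing the two ends of the path turns all the inequalities into equalities.
This way of transmitting a choice is due to Aboulker et al.~\cite{ABKS}; cycles of half-graphs play a similar role in~\cite{BBCTW}.
The new ingredient is a \emph{clock}, a chain of long jobs whose ratios increase.
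It leaves each other job with two reasonable positions, and it makes the objective a quadratic function of these positions, which we can tune to test linear equations.

\medskip
\noindent\textbf{Our contribution: approximation removes the difficulty.}
We show that a $(1+\varepsilon)$-approximate schedule can be found in time $(1/\varepsilon)^{O(k)}$ times a polynomial, for arbitrary processing times and weights (Theorem~\ref{thm:approx}).
In particular, there is a polynomial-time approximation scheme on orders of width $O(\log n)$.
By the hardness result, the exponent of $1/\varepsilon$ has to depend on $k$ unless $\mathrm{FPT}=\mathrm W[1]$.

\medskip
\noindent\textbf{Limitations and open questions.}
The reduction has a large polynomial blow-up, so it does not determine the constant in front of $k$ in the exponent.
It would be interesting to know whether time $n^{(1-\delta)k+O(1)}$ is possible for some $\delta>0$.
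Our instances also contain large half-graphs between chains.
We do not know whether the problem is FPT in $k+s$ on orders with no induced copy of the product of a 2-element chain and an $s$-element chain.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects definitions and basic facts, and introduces the problem that we reduce from.
Section~\ref{sec:obstacles} explains what stands in the way of a hardness proof, and Section~\ref{sec:main} gives the reduction.
Section~\ref{sec:unit} extends it to jobs of constant size.
The approximation scheme is in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.
If numbers $a_j$ are attached to jobs and $A$ is a set of jobs, then $a(A)$ stands for $\sum_{j\in A}a_j$.

\subsection{Orders and half-graphs}

An \emph{ideal} of a partial order $(J,\prec)$ is a subset of $J$ that contains all the predecessors of its elements.
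An ideal is determined by its maximal elements, which form an antichain.
By Dilworth's theorem, an order of width $k$ can be partitioned into $k$ chains, and such a partition can be computed in polynomial time.
An ideal meets every chain in a prefix, so there are at most $(n+1)^k$ ideals.

Two chains $a_1\prec\dots\prec a_s$ and $b_1\prec\dots\prec b_s$ form a \emph{half-graph} if the comparabilities between them are exactly the relations $a_\ell\prec b_{\ell'}$ with $\ell\le\ell'$.
A \emph{path of half-graphs} is a sequence of chains in which each chain forms a half-graph with the next one.

\subsection{Schedules}

We denote by $\cost(\sigma)$ the value $\sum_jw_jC_j$ of a schedule $\sigma$.
The precedence order is given as a full relation.

\pbox{\sched}{A partial order $(J,\prec)$ of width at most $k$, numbers $p_j,w_j\in\N$ for $j\in J$, and an integer $Y$.}{$k$}{Is there a schedule of cost at most $Y$?}

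The optimum restricted to a non-empty ideal $I$ satisfies $\mathrm{OPT}(I)=w_jp(I)+\mathrm{OPT}(I\setminus\{j\})$ for the best choice of a maximal element $j$ of $I$.
This is the dynamic program mentioned above, and it spends polynomial time per ideal.

Expanding the completion times gives
\begin{equation}\label{eq:pairs}
\cost(\sigma)=\sum_{j}p_jw_j+\sum_{i\text{ before }j\text{ in }\sigma}p_iw_j.
\end{equation}
Two standard facts follow.

\begin{observation}\label{obs:inv}
Let $\sigma_0$ and $\sigma$ be schedules, and call a pair $(i,j)$ \emph{inverted} if $i$ is before $j$ in $\sigma_0$ and after $j$ in $\sigma$. Then
\[\cost(\sigma)-\cost(\sigma_0)=\sum_{(i,j)\text{ inverted}}(p_jw_i-p_iw_j).\]
\end{observation}

\begin{observation}[see~\cite{GW}]\label{obs:dual}
Reversing $\prec$ and exchanging $p_j$ with $w_j$ for every job does not change the optimum.
\end{observation}

The next lemma is a version of the classical rule for merging jobs~\cite{Lawler}.

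\begin{lemma}\label{lem:merge}
Assume that all processing times are positive.
Let $a\prec b$ be jobs with $w_a/p_a\le w_b/p_b$, such that every other job is below both, above both, or incomparable to both.
Replacing $a$ and $b$ by one job with processing time $p_a+p_b$, weight $w_a+w_b$, and the same relations to the other jobs increases the optimum by exactly $w_ap_b$.
\end{lemma}
\begin{proof}
The schedules of the new instance correspond to the old schedules in which $b$ immediately follows $a$, and they cost $w_ap_b$ more.
It suffices to find an optimal old schedule of this form.
Take any optimal schedule, and suppose that the set $A$ of jobs between $a$ and $b$ is non-empty.
These jobs are incomparable to $a$ and $b$, so we may move them in front of $a$, or behind $b$.
By Observation~\ref{obs:inv}, the cost changes by $p(A)w_a-p_aw(A)$ and by $p_bw(A)-p(A)w_b$, respectively.
If both numbers were positive, we would have $w_a/p_a>w(A)/p(A)>w_b/p_b$.
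Hence one of the two moves preserves optimality.
\end{proof}

\subsection{XNLP and a convenient hard problem}

XNLP is the class of parameterized problems that can be solved nondeterministically in time $f(k)n^{O(1)}$ and, simultaneously, space $f(k)\log n$, for a computable function $f$~\cite{EST,BGNS}.
Hardness refers to parameterized reductions computable in space $f(k)+O(\log n)$.
An XNLP-hard problem is W[$t$]-hard for every $t$~\cite{BGNS}.
Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS} proved that the following problem is XNLP-complete.

\pbox{\cmc}{A graph $G$ whose vertices are partitioned into classes $V_{i,c}$, for $i\in[r]$ and $c\in[h]$.}{$h$}{Can one pick a vertex $v_{i,c}$ in each class $V_{i,c}$ so that any two distinct picked vertices $v_{i,c}$ and $v_{i',c'}$ with $|i-i'|\le1$ are adjacent?}

The case $r=1$ is \mc.
Since refutations of the Exponential Time Hypothesis have been announced (see~\cite{MIT}), we state our quantitative lower bounds directly as consequences for \mc.

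We will use an arithmetic form of the problem.

\pbox{\neqs}{A set $X$ of variables and $m\ge1$ equations $\sum_{x\in X}a_{g,x}\,x=b_g$, for $g\in[m]$, with $a_{g,x}\in\N$ and $b_g\in\mathbb Z$.
Each variable $x$ has a finite domain $D_x\subseteq\N$ containing $0$, and a non-empty interval $\spn(x)\subseteq[m]$ such that $a_{g,x}=0$ for $g\notin\spn(x)$.
Each $g\in[m]$ lies in at most $q$ of these intervals.
Numbers are written in unary.}{$q$}{Can every variable be given a value in its domain so that all the equations hold?}

\begin{lemma}\label{lem:equations}
There is a logspace reduction from \cmc{} to \neqs{} with $q\le2h+1$.
\end{lemma}
\begin{proof}
We may assume that there are at least two classes and that none is empty.
Identify the vertices of $G$ with $0,\dots,n-1$.
Each class $A$ gets a variable $x_A$ with domain $A$.
For $i\in[r]$, consider all the ordered pairs of distinct classes $A=V_{i,c}$ and $B=V_{i',c'}$ with $i'\in\{i,i+1\}$.
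Each such pair gets a new variable $y_{A,B}$ and an equation
\[n\,x_A+x_B+y_{A,B}=n^2,\qquad y_{A,B}\in\{n^2-nu-v:\ u\in A,\ v\in B,\ uv\in E(G)\}.\]
If one of these domains is empty, we output a fixed negative instance.
By the uniqueness of base-$n$ expansions, the equation can be satisfied by some $y_{A,B}$ exactly when $x_A$ and $x_B$ are adjacent.
So the two instances are equivalent.

List the equations by increasing $i$, and let $\spn(x)$ be the shortest interval containing the equations in which $x$ occurs.
An equation created for $i$ can only lie in the spans of its own variable $y_{A,B}$ and of the $2h$ variables of the classes $V_{i,c}$ and $V_{i+1,c}$.
Finally, translate each domain so that its minimum is $0$, and adjust the right-hand sides accordingly.
\end{proof}

\section{Obstacles to the Parameterized Hardness of \sched}\label{sec:obstacles}

A hard instance needs many ideals, and for this it needs long chains running side by side.

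\begin{observation}\label{obs:few}
\sched{} is FPT in $k+s$ on orders that do not contain two chains of size $s$ with no comparability between them.
\end{observation}
\begin{proof}
Dujmovi\'c, Joret and Wood~\cite{DJW} proved that the incomparability graph of such an order of width $k$ has pathwidth $O(sk)$.
This graph has at most $2^{O(sk)}n$ cliques, so the order has at most that many ideals.
\end{proof}

It is then natural to encode a value by the number of jobs of a long chain that are completed at a given moment.
This raises three difficulties.

First, there are no release dates or deadlines with which to specify a moment, or to keep a chain from advancing while its value is being used.

Second, precedence constraints express little.
A half-graph says that one chain is at least as advanced as another.
But ideals are closed under union and intersection, so no family of precedence constraints says that two such numbers can be chosen freely subject to having a fixed sum.

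Third, gadgets cannot be isolated from each other.
By Observation~\ref{obs:inv}, the relative order of two incomparable jobs affects the cost unless their ratios are equal.
One can suppress unwanted interactions by giving every gadget its own order of magnitude, but numbers of polynomial size provide only a constant number of magnitudes.

The third difficulty turns out to solve the second.
If a set $A$ of jobs of one ratio is overtaken by a set $B$ of jobs of another ratio, the cost changes by a multiple of $p(A)\,p(B)$.
This is a product of two sums, each of which may range over many chains.
When both sums encode the same linear form, we obtain a square.

\section{Getting Past the Obstacles: Half-Graphs Along a Clock}\label{sec:main}

We start with the clock, and compute its effect on the cost.
In this section weights are rational until the very end of the construction.

A \emph{clocked instance} has \emph{clock jobs} $c_1,\dots,c_{T+1}$ and a set $U$ of \emph{value jobs}, partitioned into \emph{columns} $U_1,\dots,U_T$.
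The \emph{rank} $\rho_j$ of a job is $2t$ if $j=c_t$, and $2t+1$ if $j\in U_t$.
We require that
\begin{itemize}
\item[(a)] $c_1\prec c_2\prec\dots\prec c_{T+1}$, and
\item[(b)] $i\prec j$ whenever $\rho_j-\rho_i\ge3$.
\end{itemize}
Further precedence constraints are allowed, provided that some schedule $\sigma_0$ lists the jobs by non-decreasing rank.
We fix such a $\sigma_0$.
For a positive integer $L$ and integers $\gamma_j$, the processing times and weights satisfy
\begin{equation}\label{eq:weights}
p_{c_t}=L,\qquad w_{c_t}=2tL,\qquad\text{and}\qquad w_j=\rho_jp_j+\gamma_j/L\quad\text{for }j\in U,
\end{equation}
where the $p_j$ are positive integers.
So the ratio of a job is its rank, up to a perturbation.
Let $\Gamma=\sum_{j\in U}|\gamma_j|$.

In a schedule, a job of $U_t$ is \emph{early} if it runs before $c_t$, \emph{late} if it runs after $c_{t+1}$, and \emph{middle} otherwise.
We denote the three sets of value jobs by $\Early$, $\Late$ and $\Mid$, and add a subscript $t$ for their intersections with $U_t$.
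A schedule without middle jobs looks as follows:
\[\cdots\ \boxed{\Late_{t-2},\ \Early_t}\ \ c_t\ \ \boxed{\Late_{t-1},\ \Early_{t+1}}\ \ c_{t+1}\ \ \boxed{\Late_t,\ \Early_{t+2}}\ \ c_{t+2}\ \cdots\]
Let $\Inv$ be the set of pairs $(i,j)\in U_t\times U_{t+1}$, over all $t\in[T-1]$, such that $j$ runs before $i$.

\begin{lemma}\label{lem:clock}
Every schedule $\sigma$ of a clocked instance satisfies
\[\cost(\sigma)=\cost(\sigma_0)-Lp(U)+Lp(\Mid)+\gamma(\Late)-\gamma(\Early)-2\sum_{(i,j)\in\Inv}p_ip_j+\eta,\]
where $|\eta|\le p(U)\Gamma/L$.
If $\Mid=\emptyset$, then $\Inv=\bigcup_{t\in[T-1]}\Late_t\times\Early_{t+1}$.
\end{lemma}
\begin{proof}
We apply Observation~\ref{obs:inv}.
By (a) and (b), an inverted pair contains a value job, and its ranks differ by at most $2$.

A job $j\in U_t$ is inverted with $c_t$ exactly when it is early, and this pair contributes $p_jw_{c_t}-Lw_j=-Lp_j-\gamma_j$.
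It is inverted with $c_{t+1}$ exactly when it is late, and this pair contributes $Lw_j-p_jw_{c_{t+1}}=-Lp_j+\gamma_j$.
Together these pairs contribute $-L(p(U)-p(\Mid))+\gamma(\Late)-\gamma(\Early)$.

An inverted pair $(i,j)$ of value jobs contributes $-(\rho_j-\rho_i)p_ip_j+(p_j\gamma_i-p_i\gamma_j)/L$.
The first term is $0$ if the two jobs share a column, and otherwise $(i,j)\in\Inv$ and the term is $-2p_ip_j$.
The second terms sum to a number $\eta$ with $|\eta|\le p(U)\Gamma/L$.

For the last claim, let $i\in U_t$ and $j\in U_{t+1}$.
If $i$ is late and $j$ is early, then $c_{t+1}$ runs after $j$ and before $i$, so $(i,j)\in\Inv$.
If $i$ is early, then it runs before $c_t$, and $c_t\prec j$.
If $j$ is late, then it runs after $c_{t+2}$, and $i\prec c_{t+2}$.
In these two cases $(i,j)\notin\Inv$.
\end{proof}

For large $L$, middle jobs are thus too expensive.
On the other schedules, the cost is a quadratic function of the early/late decisions, and we can choose its linear part freely through the $\gamma_j$.
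We now come to the reduction.

\begin{theorem}\label{thm:main}
With numbers written in unary, \sched{} is XNLP-complete parameterized by the width.
More precisely, it is in XNLP, and there is a logspace reduction from \cmc{} to instances of width at most $4h+3$ with positive processing times and weights.
\end{theorem}

\begin{proof}
For membership, we guess a schedule job by job.
We store the ideal of the jobs already scheduled by its at most $k$ maximal elements, together with the current time and cost.
This takes $O(k\log|\mathcal I|)$ bits on an instance $\mathcal I$.
Within this space we can check that a guessed job is outside the ideal while all its predecessors are inside, and update the stored data.

For hardness, by Lemma~\ref{lem:equations} it suffices to reduce \neqs{} to instances of width at most $2q+1$.

\paragraph{Construction.}
We build a clocked instance with $T=2m$ columns.
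Columns $2g-1$ and $2g$ both stand for equation $g$, and we write $g(t)=\lceil t/2\rceil$.
The \emph{columns of a variable} $x$ are those $t$ with $g(t)\in\spn(x)$.
They form an interval $[t_x^-,t_x^+]$ with $t_x^-<t_x^+$.

Let $0=d_{x,0}<d_{x,1}<\dots<d_{x,n_x}$ be the elements of $D_x$.
For every column $t$ of $x$ and every $\ell\in[n_x]$, we put in $U_t$ a job $j=(x,t,\ell)$, whose \emph{load} is
\[\lambda_j=a_{g(t),x}\,(d_{x,\ell}-d_{x,\ell-1})\ \ge0.\]
The order consists of the relations (a) and (b), and of
\begin{itemize}
\item[(c)] $(x,t,\ell)\prec(x,t',\ell')$ whenever the two jobs are distinct, $t\le t'$, and $\ell\le\ell'$.
\end{itemize}
Thus a variable has one chain in each of its columns, and these chains form a path of half-graphs.
The relation is transitive.
Indeed, no rule decreases the rank, so (b) composed with any rule gives (b); the rules (a) and (c) are transitive and concern disjoint sets of jobs.
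For $\sigma_0$ we sort by rank, and inside a column by variable and then by $\ell$.

An antichain contains at most one clock job and meets at most two columns.
Every column is a union of at most $q$ chains.
Hence the width is at most $2q+1$.

It remains to fix the numbers.
Let $N=|U|$, $S=\lambda(U)$, $S_t=\lambda(U_t)$, and $\beta_t=b_{g(t)}$ for $t\in[T]$.
We put $S_0=\beta_0=\beta_{T+1}=0$ and
\[\Lambda=1+N+S+\sum_{t\in[T]}|\beta_t|,\qquad K=2\Lambda^2,\qquad L=K^6.\]
For a value job $j=(x,t,\ell)$, we set
\[p_j=K\lambda_j+1,\qquad
\gamma_j=K^2(\beta_{t-1}+\beta_{t+1}-S_{t-1})\lambda_j+
\begin{cases}-K^3&\text{if }t=t_x^-,\\ +K^3&\text{if }t=t_x^+,\\ 0&\text{otherwise.}\end{cases}\]
The weights are given by~\eqref{eq:weights}.
Since $K\ge2$ and $\Lambda\le K/2$, we have
\begin{equation}\label{eq:bounds}
p(U)=KS+N\le K\Lambda\le K^2/2,\qquad \Gamma\le K^2\Lambda S+K^3N\le K^3\Lambda\le K^4/2.
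\end{equation}
In particular all the weights are positive, and $|\eta|<1$ in Lemma~\ref{lem:clock}.
Let
\[Z=\cost(\sigma_0)-Lp(U)+\gamma(U)-2K^2\sum_{t=1}^{T-1}\beta_t\beta_{t+1}.\]
We ask for a schedule of cost at most $Z+K^2$.

Multiplying the weights and this threshold by $L$ makes them integers.
All the numbers are polynomially bounded, and are obtained from the input by sums and products, so the instance can be written in unary using logarithmic space.
We analyze it before this final scaling.

\paragraph{The cost of a schedule without middle jobs.}
Let $\sigma$ be a schedule with $\Mid=\emptyset$.
For a column $t$ of $x$, let $z(x,t)$ be the number of early jobs of the form $(x,t,\ell)$.
By (c), these are the jobs with $\ell\le z(x,t)$.
If $t<t_x^+$ and $(x,t+1,\ell)$ is early, then its predecessor $(x,t,\ell)$ also runs before $c_{t+1}$.
That job is not late, so it is early.
Therefore
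\[z(x,t_x^-)\ge z(x,t_x^-+1)\ge\dots\ge z(x,t_x^+).\]
The \emph{drift} $\Delta=\sum_{x\in X}\bigl(z(x,t_x^-)-z(x,t_x^+)\bigr)$ is thus a non-negative integer.
It is zero exactly when no $z(x,t)$ depends on $t$.
Let $e_t=\lambda(\Early_t)$ and
\[Q=\sum_{t=1}^{T-1}(e_t-\beta_t)(e_{t+1}-\beta_{t+1}).\]
We claim that
\begin{equation}\label{eq:cost}
\cost(\sigma)=Z+2K^3\Delta+2K^2Q+\xi\qquad\text{with }|\xi|<K^2.
\end{equation}

We evaluate the terms of Lemma~\ref{lem:clock}.
We have $\gamma(\Late)-\gamma(\Early)=\gamma(U)-2\gamma(\Early)$, and the definition of the $\gamma_j$ gives
\begin{equation}\label{eq:linear}
-2\gamma(\Early)=2K^3\Delta+2K^2\sum_{t=1}^{T-1}\bigl(S_te_{t+1}-\beta_te_{t+1}-\beta_{t+1}e_t\bigr).
\end{equation}
Since $\Inv=\bigcup_t\Late_t\times\Early_{t+1}$ and $\lambda(\Late_t)=S_t-e_t$, we also have
\begin{equation}\label{eq:quadratic}
-2\sum_{(i,j)\in\Inv}p_ip_j=-2K^2\sum_{t=1}^{T-1}(S_t-e_t)e_{t+1}-\eta',
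\end{equation}
where $\eta'=2\sum_{(i,j)\in\Inv}(p_ip_j-K^2\lambda_i\lambda_j)$.
The quantity $p_ip_j-K^2\lambda_i\lambda_j$ is non-negative for all $i,j\in U$.
Summing it over all ordered pairs yields
\[0\le\eta'\le(KS+N)^2-(KS)^2\le K(S+N)^2\le K^2/2.\]
The right-hand sides of~\eqref{eq:linear} and~\eqref{eq:quadratic} add up to
\[2K^3\Delta+2K^2\Bigl(Q-\sum_{t=1}^{T-1}\beta_t\beta_{t+1}\Bigr)-\eta'.\]
This proves~\eqref{eq:cost} with $\xi=\eta-\eta'$, because $|\xi|<1+K^2/2<K^2$.

Suppose now that $\Delta=0$, and let $z_x$ be the common value of the $z(x,t)$.
The loads of the early jobs of a chain telescope, so $e_t=\sum_xa_{g(t),x}\,d_{x,z_x}$.
Let $u_g=\sum_xa_{g,x}\,d_{x,z_x}-b_g$ be the error of equation $g$ under the assignment $x\mapsto d_{x,z_x}$, and put $u_0=u_{m+1}=0$.
Then $e_t-\beta_t=u_{g(t)}$, and
\begin{equation}\label{eq:squares}
Q=\sum_{g=1}^mu_g^2+\sum_{g=1}^{m-1}u_gu_{g+1}=\frac12\sum_{g=0}^m(u_g+u_{g+1})^2.
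\end{equation}
As $u_0=0$, the right-hand side vanishes only if every $u_g$ does.
Since $Q$ is an integer, we get $Q=0$ if the assignment satisfies all the equations, and $Q\ge1$ otherwise.

\paragraph{A solution of the equations gives a schedule of cost at most $Z+K^2$.}
Let $x\mapsto d_{x,z_x}$ be a solution.
Give the job $j=(x,t,\ell)$ the key $\rho_j-2$ if $\ell\le z_x$, and the key $\rho_j+2$ otherwise.
The key of a clock job is its rank.
Sort the jobs by key, breaking ties as in $\sigma_0$.

To see that this is a schedule, it suffices to check that the key of $i$ is at most the key of $j$ whenever $i\prec j$.
This is clear for two clock jobs.
For a clock job and a value job, the ranks differ by at least $3$ and only one of them is shifted.
For two value jobs related by (b), the ranks are odd, so they differ by at least $4$.
For two value jobs related by (c), if $i$ is shifted up then so is $j$.

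In this schedule $(x,t,\ell)$ is early if $\ell\le z_x$, and late otherwise.
Thus $\Mid=\emptyset$, $\Delta=0$ and $Q=0$.
By~\eqref{eq:cost}, the cost is less than $Z+K^2$.

\paragraph{A schedule of cost at most $Z+K^2$ gives a solution of the equations.}
Let $\sigma$ be such a schedule.
Suppose first that it has a middle job.
Then $p(\Mid)\ge1$, and Lemma~\ref{lem:clock} gives
\[\cost(\sigma)\ge\cost(\sigma_0)-Lp(U)+L-\Gamma-p(U)^2-1.\]
On the other hand, $2K^2\bigl|\sum_t\beta_t\beta_{t+1}\bigr|\le2K^2\Lambda^2=K^3$, so $Z\le\cost(\sigma_0)-Lp(U)+\Gamma+K^3$.
Using~\eqref{eq:bounds} and $K\ge2$, we obtain
\[\cost(\sigma)-Z\ge K^6-K^4-K^4/4-K^3-1\ge K^6-2K^4>K^2,\]
a contradiction.
So $\Mid=\emptyset$ and~\eqref{eq:cost} applies.

We have $|Q|\le\bigl(\sum_t|e_t-\beta_t|\bigr)^2\le\Lambda^2=K/2$.
If $\Delta\ge1$, then $\cost(\sigma)-Z>2K^3-K^3-K^2\ge K^2$, again a contradiction.
So $\Delta=0$.
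Finally, $Q\ge1$ would give $\cost(\sigma)-Z>2K^2-K^2=K^2$.
By~\eqref{eq:squares}, the assignment $x\mapsto d_{x,z_x}$ therefore satisfies every equation.
\end{proof}

\section{Parameterized Hardness with Jobs of Constant Size}\label{sec:unit}

The jobs in Theorem~\ref{thm:main} have polynomially large processing times and weights.
We remove these by cutting jobs into chains, as is customary for this problem~\cite{Lawler,LRK}.
This operation preserves the width.

\begin{theorem}\label{thm:unit}
Parameterized by the width, \sched{} is XNLP-complete in each of the following cases:
\begin{itemize}
\item[(i)] $p_j=1$ and $w_j\in\{0,1\}$ for every job $j$;
\item[(ii)] $w_j=1$ and $p_j\in\{1,2\}$ for every job $j$.
\end{itemize}
In both cases there is a logspace reduction from \cmc{} to instances of width at most $4h+3$.
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{thm:main}.
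Take an instance produced by that theorem, with threshold $Y$.
After multiplying all the processing times and $Y$ by the largest weight, we may assume that $1\le w_j\le p_j$ for every $j$.

Replace each job $j$ by a chain $B_j$ of $p_j$ jobs of unit processing time.
The last $w_j$ jobs of $B_j$ have weight $1$, and the others have weight $0$.
If $i\prec j$, then all of $B_i$ precedes all of $B_j$.
The width is unchanged, and the construction takes logarithmic space since the numbers are in unary.

Ratios do not decrease along $B_j$, so the ratio of a prefix of $B_j$ is at most that of the next job.
We can therefore apply Lemma~\ref{lem:merge} repeatedly to the first two jobs of $B_j$, until $B_j$ has become the job $j$ again.
This increases the optimum by the sum of $w_ap_b$ over all pairs $a\prec b$ in $B_j$, which is $\binom{w_j}{2}$.
The new instance with threshold $Y-\sum_j\binom{w_j}2$ is thus equivalent to the old one.
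This proves (i).

In an instance with $n$ unit jobs, adding $1$ to every weight adds $n(n+1)/2$ to the cost of every schedule.
So (i) also holds with weights in $\{1,2\}$, and Observation~\ref{obs:dual} gives (ii).
\end{proof}

\begin{corollary}\label{cor:exponent}
Neither case of Theorem~\ref{thm:unit} is FPT in the width, unless $\mathrm{FPT}=\mathrm W[t]$ for every $t$.
If one of them can be solved in time $f(k)n^{o(k)}$ for a computable function $f$, then \mc{} with $h$ classes can be solved in time $f'(h)|V(G)|^{o(h)}$ for a computable function $f'$.
\end{corollary}
\begin{proof}
The first claim follows from XNLP-hardness.
For the second, apply the reduction with $r=1$.
It runs in time $|V(G)|^{O(1)}$, with an exponent independent of $h$, and it produces an order of width at most $4h+3$.
\end{proof}

\section{Approximating \sched{} on Orders of Small Width}\label{sec:approx}

We now run a dynamic program on a small family of ideals.
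The family is obtained by rounding time on a geometric scale, a standard device for this objective~\cite{Afrati}.
The point is to round along each chain of a chain partition in a way that keeps nested ideals nested.

In this section, numbers may be written in binary.
Fix a partition of $J$ into chains $J_1,\dots,J_k$, and let $\varepsilon\le1/2$ be the inverse of a positive integer.

\begin{lemma}\label{lem:round}
One can compute, in time $(11/\varepsilon)^k|\mathcal I|^{O(1)}$ on an instance $\mathcal I$, a family $\mathcal F$ of ideals with the following property.
There is a map $I\mapsto\widehat I$ from all the ideals to $\mathcal F$ such that
\begin{itemize}
\item[(i)] $I\subseteq\widehat I$ and $p(\widehat I)\le(1+\varepsilon)p(I)$, and
\item[(ii)] $I\subseteq I'$ implies $\widehat I\subseteq\widehat{I'}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta>0$ and $a\in\N^k$.
In each chain $J_i$, take the longest prefix of total processing time at most $a_i\theta$.
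Let $F(\theta,a)$ be the largest ideal contained in the union of these prefixes.
It consists of the jobs that lie in the union together with all their predecessors.

The family $\mathcal F$ consists of $\emptyset$ and of the ideals $F(\varepsilon\tau/k,a)$, where $\tau\in\{1,2,4,\dots\}$ is at most $\max(1,p(J))$ and $\sum_ia_i\le3k/\varepsilon$.
The number of values of $\tau$ is linear in $|\mathcal I|$, and the number of vectors $a$ is
\[\binom{3k/\varepsilon+k}{k}\le\bigl(e(3/\varepsilon+1)\bigr)^k\le(11/\varepsilon)^k.\]

Given an ideal $I$, let $\tau$ be the largest power of two that is at most $\max(1,p(I))$.
Set $\theta=\varepsilon\tau/k$, $a_i=\lceil p(I\cap J_i)/\theta\rceil$, and $\widehat I=F(\theta,a)$.
Since $p(I)<2\tau$, we have $\sum_ia_i\le2k/\varepsilon+k\le3k/\varepsilon$, so $\widehat I\in\mathcal F$.

Each $I\cap J_i$ is a prefix of $J_i$ of processing time at most $a_i\theta$, and $I$ is an ideal.
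Hence $I\subseteq\widehat I$.
If $p(I)=0$, then $a=0$ and $p(\widehat I)=0$.
Otherwise $p(\widehat I)\le\sum_ia_i\theta\le p(I)+k\theta\le(1+\varepsilon)p(I)$.
This proves (i).

Let $I\subseteq I'$, and let $\theta'$ and $a'$ be associated with $I'$.
Then $\theta'$ is an integer multiple of $\theta$.
So $a_i'\theta'$ is a multiple of $\theta$ that is at least $p(I\cap J_i)$, while $a_i\theta$ is the smallest such multiple.
Thus $a_i\theta\le a_i'\theta'$ for every $i$, which proves (ii).
\end{proof}

\begin{theorem}\label{thm:approx}
Given an instance $\mathcal I$ of \sched{} of width $k$, a schedule of cost at most $1+\varepsilon$ times the optimum can be computed in time $(11/\varepsilon)^{2k}|\mathcal I|^{O(1)}$.
\end{theorem}
\begin{proof}
Compute $\mathcal F$ by Lemma~\ref{lem:round}; it contains $\emptyset$ and $\widehat J=J$.
Form an acyclic digraph on $\mathcal F$, with an arc of length $w(F'\setminus F)\,p(F')$ from $F$ to $F'$ whenever $F\subsetneq F'$.
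We compute a shortest path from $\emptyset$ to $J$, which takes the stated time.
We output the blocks $F'\setminus F$ along this path, each in an order compatible with $\prec$.
The result is a schedule because the members of $\mathcal F$ are ideals.
A job of $F'\setminus F$ completes by time $p(F')$, so the cost is at most the length of the path.

Let $I_s$ be the set of the first $s$ jobs of an optimal schedule.
After removing repetitions, $\emptyset\subseteq\widehat{I_1}\subseteq\dots\subseteq\widehat{I_n}=J$ is a path of the digraph.
Let $j$ be the $s$-th job of the optimal schedule, and let $\widehat{I_{s'}}$ be the first of these ideals to contain it.
Then $s'\le s$, so $j$ contributes
\[w_j\,p(\widehat{I_{s'}})\le(1+\varepsilon)\,w_j\,p(I_s)=(1+\varepsilon)\,w_jC_j\]
to the length of the path.
Summing over $j$ finishes the proof.
\end{proof}

Our hardness result shows that the form of this running time is hard to improve.

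\begin{corollary}
Let $f$ be a computable function.
There is no $(1+\varepsilon)$-approximation scheme for \sched{} running in time $f(k)(|\mathcal I|/\varepsilon)^{O(1)}$, unless $\mathrm{FPT}=\mathrm W[t]$ for every $t$.
There is none running in time $f(k)(|\mathcal I|/\varepsilon)^{o(k)}$, unless \mc{} can be solved in time $f'(h)|V(G)|^{o(h)}$ for a computable function $f'$.
\end{corollary}
\begin{proof}
In case (i) of Theorem~\ref{thm:unit}, costs are integers and are at most $n^2$.
With $\varepsilon=1/(2n^2)$, a $(1+\varepsilon)$-approximate schedule is therefore optimal, and Corollary~\ref{cor:exponent} applies.
\end{proof}

\end{document}
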